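\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}

\begin{document}

\title{Non-formality of planar configuration spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Salvatore's theorem that the space of $k\geq 4$ distinct labelled points in the plane is not formal in characteristic two. The proof works over every field of positive characteristic, and so it also answers his question about odd primes. Formality would produce a family of characters of the pure braid group with values in power series. Commuting braids force these characters to satisfy the functional equation of the exponential, and this is impossible in characteristic $p$.
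\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{formal} over a commutative ring $R$ when its cohomology ring is a model for its singular cochains. Precisely, one asks for a zig-zag of quasi-isomorphisms of associative differential graded $R$-algebras (DGA's) joining $C^*(X,R)$ to $H^*(X,R)$, where the latter has zero differential. We study this property for the planar configuration spaces
$$F_k=F_k(\R^2)=\{(x_1,\dots,x_k)\in(\R^2)^k \mid x_i\neq x_j \text{ for } i\neq j\}.$$

Their formality in characteristic zero goes back to Arnold \cite{Arn}, and was extended to configurations in $\R^n$ by Kontsevich \cite{Kon} and Lambrechts--Voli\'c \cite{LV}. Salvatore discovered that it fails over the field $\Z_2$ with two elements.

\begin{Thm}[Salvatore \cite{Sal}] \label{sal}
If $k\geq 4$, then $F_k$ is not formal over $\Z_2$.
\end{Thm}

The bound on $k$ is sharp, because $F_3\simeq S^1\times(S^1\vee S^1)$ is formal over $\Z$. Salvatore builds the first stages of a filtered model for the Barratt--Eccles cochains of $F_4$, extracts a Hochschild cocycle, and pairs it with an explicit cycle. He asks what happens at odd primes. For other hyperplane arrangements, Matei \cite{Mat} had found non-trivial Massey products modulo each odd prime. In the opposite direction, Cirici--Horel \cite{CH} and Drummond-Cole--Horel \cite{DH} have used weights to obtain partial formality with torsion coefficients.

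We prove Theorem \ref{sal} by an elementary argument that treats all $k\geq4$ and all primes at once. As far as we know the result is new for odd primes.

\begin{Thm} \label{main}
Let $K$ be a field of characteristic $p>0$. If $k\geq 4$, then $F_k$ is not formal over $K$.
\end{Thm}

As in \cite{Sal}, the integral statement follows.

\begin{Cor} \label{overz}
If $k\geq4$, then $F_k$ is not formal over $\Z$.
\end{Cor}

The idea is the following. In characteristic zero each class $u\in H^1(F_k)$ gives a character $\chi_u=\exp(tu)$ of the pure braid group. Over any field, formality provides a substitute $\chi_u=1+tu+\cdots$, which has no evident reason to be multiplicative in $u$. However it also provides triangular $2\times2$ representations with these characters on the diagonal. Evaluating them on commuting braids, we find that the characters do contain an exponential series. The only cohomological input is Arnold's presentation of $H^*(F_k)$. We need no simplicial or filtered model, no Koszul duality and no Hochschild cohomology.

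The passage from formality to representations is standard, and we include its proof for completeness. It combines the invariance principle of Goldman--Millson \cite{GM} with Dwyer's description of representations by cochains \cite{Dw}. In characteristic zero it leads to Kohno's expansion of the pure braid group \cite{Koh}. For pro-$p$ groups, the relation between formality and the completed group algebra is developed by Positselski \cite{Pos} and by P\'al--Quick \cite{PQ}, who use it to show that surface groups of genus at least two are not formal modulo $p$. Our characters are modelled on the exponential map in the tangent cone theorem of Dimca--Papadima--Suciu \cite{DPS}. Our contribution is the way in which commuting braids constrain them.

In section \ref{two} we collect the facts that we need about the cohomology and the fundamental group of $F_k$. In section \ref{three} we construct representations from formality. In section \ref{four} we derive the functional equation and prove Theorem \ref{main}.

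\section{Cohomology of configuration spaces and commuting braids} \label{two}

We recall the cohomology ring of $F_k$, single out some planes in $H^1$ on which the cup product vanishes, and match them with triples of braids.

Let $P_k=\pi_1(F_k)$ be the pure braid group. For $i\neq j$, the winding number of $x_j-x_i$ along a loop defines a class $A_{ij}=A_{ji}\in H^1(F_k,\Z)$.

\begin{Thm}[Arnold \cite{Arn}] \label{arnold}
The ring $H^*(F_k,\Z)$ is torsion free. It is the quotient of the exterior algebra on the classes $A_{ij}$, $i<j$, by the relations
$$A_{ij}A_{jl}+A_{jl}A_{li}+A_{li}A_{ij}=0 \qquad (i,j,l \text{ distinct}).$$
\end{Thm}

Thus $H_1(F_k,\Z)$ is free, with a basis $e_{ij}=e_{ji}$ dual to the $A_{ij}$. We put $e_{ijl}=e_{ij}+e_{jl}+e_{il}$.

Fix a field $K$ and write $H=H^*(F_k,K)$. This algebra has the same presentation over $K$. In particular $u^2=0$ for every $u\in H^1$, even in characteristic two. We identify $H^1$ with $\mathrm{Hom}(P_k,K)$.

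\begin{Def}
For distinct labels $i,j,l$, let $V_{ijl}\subset H^1$ be the plane of linear combinations of $A_{ij},A_{jl},A_{il}$ whose coefficients add up to zero. It does not depend on the order of the labels.
\end{Def}

These are the local resonance components of Falk \cite{Fa}. The Arnold relation can be written as $(A_{ij}-A_{il})(A_{jl}-A_{il})=0$, and the two factors span $V_{ijl}$. Hence
\begin{equation} \label{iso}
vw=0 \quad\text{for all } v,w\in V_{ijl}.
\end{equation}

\begin{Lem} \label{braids}
Let $i,j,l,m$ be distinct labels, and let $e$ be either $e_{ijl}$ or $e_{lm}$. There are $g,g',g''\in P_k$ such that $g$ has homology class $e$, $g$ commutes with both $g'$ and $g''$, and $v\mapsto (v(g'),v(g''))$ is an isomorphism $V_{ijl}\to K^2$.
\end{Lem}

\begin{proof}
The statement does not depend on the base point. So we may place the points $i,j,l,m$ on a line in this order, and all other points far away. For a set $S$ of consecutive points among these four, take a round disc containing the points of $S$ and no others, and let $T_S\in P_k$ be the loop that rotates the disc by a full positive turn. Then $A_{rs}(T_S)$ is $1$ if $r,s\in S$, and is $0$ otherwise. The rotations of two disjoint or nested discs can be performed independently, giving a map from the torus to $F_k$, so the corresponding braids commute. We take
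$$(g,g',g'')=(T_{ijl},T_{ij},T_{jl}) \qquad\text{or}\qquad (g,g',g'')=(T_{lm},T_{ij},T_{jlm}).$$
In the picture the disc of $g$ is solid and those of $g',g''$ are dashed.
\begin{center}
\begin{tikzpicture}[scale=.75]
\foreach \x/\n in {1/i,2/j,3/l,4/m}{
  \fill (\x,0) circle (1.6pt) node[below]{$\scriptstyle \n$};
  \fill (\x+6,0) circle (1.6pt) node[below]{$\scriptstyle \n$};}
\draw[thick] (2,0) circle (1.65);
\draw[dashed] (1.5,0) circle (.9);
\draw[dashed] (2.5,0) circle (.9);
\draw[thick] (9.5,0) circle (.9);
\draw[dashed] (7.5,0) circle (.9);
\draw[dashed] (9,0) circle (1.65);
\end{tikzpicture}
\end{center}
In both cases $v(g')$ and $v(g'')$ are the coefficients of $A_{ij}$ and $A_{jl}$ in $v$, and these are coordinates on $V_{ijl}$.
\end{proof}

\section{Formality and representations} \label{three}

We show that, if $F_k$ is formal, every square-zero matrix of one-dimensional classes is the linear term of a representation of $P_k$. All algebras are associative and unital over $K$, and $t$ is a central variable of degree zero.

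\begin{Def}
Let $C$ be a DGA. A class $\om\in H^1(C)$ is \emph{unobstructed} if there is a series $\alpha=t\alpha_1+t^2\alpha_2+\cdots$ with coefficients in $C^1$ such that $d\alpha+\alpha^2=0$ and the cocycle $\alpha_1$ represents $\om$.
\end{Def}

\begin{Lem} \label{invariance}
Let $f:C\to D$ be a quasi-isomorphism of DGA's. Then $\om\in H^1(C)$ is unobstructed if and only if $f_*\om$ is unobstructed.
\end{Lem}

\begin{proof}
If $\alpha$ is a series for $\om$, then $f(\alpha)$ is a series for $f_*\om$. Conversely let $\beta$ be a series for $f_*\om$. We look for $\alpha\in tC^1[[t]]$ and $\gamma\in 1+tD^0[[t]]$ such that
$$\Theta=d\alpha+\alpha^2 \qquad\text{and}\qquad \Psi=d\gamma+\beta\gamma-\gamma f(\alpha)$$
both vanish. For any $\alpha$ and $\gamma$, the Leibniz rule and $d\beta=-\beta^2$ give
\begin{equation} \label{bianchi}
d\Theta=\Theta\alpha-\alpha\Theta, \qquad d\Psi=-\beta\Psi-\Psi f(\alpha)-\gamma f(\Theta).
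\end{equation}
Start from $\alpha=0$ and $\gamma=1$, for which $\Theta$ and $\Psi$ are divisible by $t$. Suppose that $\Theta\equiv t^n\theta$ and $\Psi\equiv t^n\psi$ modulo $t^{n+1}$, with $n\geq1$. By \eqref{bianchi} we have $d\theta=0$ and $d\psi=-f(\theta)$. Since $f_*$ is injective, $\theta=-d\xi$ for some $\xi\in C^1$, and then $f(\xi)-\psi$ is a cocycle. Since $f_*$ is surjective, we can change $\xi$ by a cocycle so that $f(\xi)-\psi=d\eta$ for some $\eta\in D^0$. Replacing $(\alpha,\gamma)$ by $(\alpha+t^n\xi,\gamma+t^n\eta)$ makes $\Theta$ and $\Psi$ divisible by $t^{n+1}$.

In the limit $\Theta=\Psi=0$. The coefficient of $t$ in $\Psi$ shows that $f(\alpha_1)$ is cohomologous to $\beta_1$, so $\alpha_1$ represents $\om$.
\end{proof}

For an ungraded algebra $E$, we view an element of $H^1\ot E$ as a homomorphism from $P_k$ to the additive group of $E$. An algebra map $\varphi:E\to E'$ acts on $H\ot E$ and on $E[[t]]$ through the coefficients.

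\begin{Prop} \label{reps}
Suppose that $F_k$ is formal over $K$. Then to every algebra $E$ and every $\om\in H^1\ot E$ with $\om^2=0$ one can assign a homomorphism $\rho_\om:P_k\to E[[t]]^\times$, in such a way that
\begin{enumerate}
\item $\rho_\om(g)\equiv 1+t\,\om(g)$ modulo $t^2$, for all $g\in P_k$;
\item $\varphi\circ\rho_\om=\rho_{\varphi(\om)}$ for every algebra map $\varphi:E\to E'$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\Omega=\sum_{i<j}A_{ij}\ot B_{ij}$, where the $B_{ij}$ are non-commuting variables. Let $Y$ be the quotient of the free algebra on the $B_{ij}$ by the coefficients of $\Omega^2$ in a basis of $H^2$. (This is the Yang--Baxter algebra, but we never need its relations explicitly.) By construction $\Omega^2=0$ in $H\ot Y$, and each $\om$ as in the statement is the image of $\Omega$ under a unique algebra map $\varphi_\om:Y\to E$. It suffices to construct $\rho_\Omega$ satisfying (1), because then $\rho_\om=\varphi_\om\circ\rho_\Omega$ satisfies (1) and (2).

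Choose a zig-zag from $H$ to $C^*(F_k,K)$. After composing with an automorphism of $H$ we may assume that it induces the identity in cohomology. Since $K$ is a field, it remains a zig-zag of quasi-isomorphisms after tensoring with $Y$. The series $t\Omega$ shows that $\Omega$ is unobstructed in $H\ot Y$. By Lemma \ref{invariance} it is unobstructed in $C^*(F_k,K)\ot Y$. Let $\alpha$ be a series for it, and set $\rho(\ell)=1+\alpha(\ell)\in Y[[t]]^\times$ for each path $\ell$ in $F_k$. On a singular $2$-simplex $\sigma$ with edges $\sigma_{01},\sigma_{12},\sigma_{02}$, the equation $d\alpha+\alpha^2=0$ reads
$$\alpha(\sigma_{01})+\alpha(\sigma_{12})-\alpha(\sigma_{02})+\alpha(\sigma_{01})\alpha(\sigma_{12})=0,$$
that is, $\rho(\sigma_{02})=\rho(\sigma_{01})\rho(\sigma_{12})$. It follows that $\rho$ sends constant paths to $1$, is invariant under homotopies fixing the end points, and turns concatenation into multiplication. Its restriction to based loops is a homomorphism $\rho_\Omega$, which satisfies (1) because $\alpha_1$ represents $\Omega$.
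\end{proof}

\section{Non-formality and the exponential series} \label{four}

In this section we suppose that $k\geq4$ and that $F_k$ is formal over $K$, and we deduce that $K$ has characteristic zero.

Every $u\in H^1$ has square zero, so Proposition \ref{reps} with $E=K$ gives a character $\chi_u=\rho_u$. Its target is abelian, and we regard it as a homomorphism
$$\chi_u:H_1(F_k,\Z)\to K[[t]]^\times, \qquad \chi_u(e)\equiv 1+t\,u(e) \pmod{t^2}.$$

\begin{Lem} \label{key}
Let $i,j,l,m$ be distinct labels, and let $e$ be either $e_{ijl}$ or $e_{lm}$. Then $\chi_{u+v}(e)=\chi_u(e)$ for all $u\in H^1$ and $v\in V_{ijl}$.
\end{Lem}

\begin{proof}
We may assume that $v\neq0$ and complete it to a basis $v,w$ of $V_{ijl}$. Let $E$ be the algebra of upper triangular $2\times2$ matrices over $K$. By \eqref{iso},
$$\om=\begin{pmatrix}u+v&w\\0&u\end{pmatrix}\in H^1\ot E \qquad\text{satisfies}\qquad \om^2=\begin{pmatrix}0&vw\\0&0\end{pmatrix}=0.$$
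The two diagonal entries define algebra maps $E\to K$, so Proposition \ref{reps} gives
$$\rho_\om=\begin{pmatrix}\chi_{u+v}&c\\0&\chi_u\end{pmatrix}$$
for some function $c:P_k\to K[[t]]$. Put $\delta=\chi_{u+v}-\chi_u$. Modulo $t^2$ we have $\delta\equiv tv$ and $c\equiv tw$.

Take $g,g',g''$ as in Lemma \ref{braids}. The matrix $\rho_\om(g)$ commutes with $\rho_\om(g')$ and $\rho_\om(g'')$. Comparing upper right entries we get
\begin{equation} \label{system}
\delta(g)\,c(g')=c(g)\,\delta(g'), \qquad \delta(g)\,c(g'')=c(g)\,\delta(g'').
\end{equation}
This is a homogeneous linear system for $\delta(g)$ and $c(g)$ over the domain $K[[t]]$. Up to sign its determinant is
$$t^2\bigl(v(g')w(g'')-v(g'')w(g')\bigr) \pmod{t^3},$$
which is not zero by Lemma \ref{braids}. Hence $\delta(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the classes
$$a=A_{13}-A_{14}\in V_{134}, \qquad b=A_{12}-A_{14}\in V_{124}.$$
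Their difference $a-b=A_{13}-A_{12}$ lies in $V_{123}$. Define functions of $u\in H^1$ by
$$\lambda(u)=\chi_u(e_{12})\chi_u(e_{23}), \qquad \mu(u)=\chi_u(e_{13}), \qquad \Phi(u)=\chi_u(e_{123})=\lambda(u)\mu(u).$$
By Lemma \ref{key}, $\lambda$ is invariant under translation by $V_{134}$, $\mu$ under translation by $V_{124}$, and $\Phi$ under translation by $V_{123}$. The first two facts give $\Phi(ra+sb)=\lambda(sb)\mu(ra)$ for all $r,s\in K$, and therefore
$$\Phi(ra+sb)\,\Phi(0)=\Phi(ra)\,\Phi(sb).$$
The third fact allows us to replace $b$ by $a$ in this identity. So the series $\varepsilon(r)=\Phi(ra)/\Phi(0)$ satisfy
$$\varepsilon(r+s)=\varepsilon(r)\,\varepsilon(s), \qquad \varepsilon(0)=1.$$
Moreover $\varepsilon(1)\equiv1+t$ modulo $t^2$, because $a(e_{123})=1$. If $K$ has characteristic $p>0$, then
$$1=\varepsilon(p)=\varepsilon(1)^p\equiv 1+t^p \pmod{t^{p+1}},$$
a contradiction.
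\end{proof}

Theorem \ref{sal} is the case $K=\Z_2$.

\begin{proof}[Proof of Corollary \ref{overz}]
Given a zig-zag over $\Z$, functorial cofibrant replacement \cite{Hin} lets us assume that all its intermediate DGA's are torsion free. Its two ends are torsion free as well. Reduction modulo $2$ preserves quasi-isomorphisms between torsion free complexes, so we would obtain a zig-zag from $C^*(F_k,\Z_2)$ to $H^*(F_k,\Z_2)$, against Theorem \ref{sal}.
\end{proof}

\begin{Rem}
The argument also bounds the order of the obstruction. If $\rho_\Omega$ is only defined modulo $t^{p+2}$, then dividing \eqref{system} by $t$ still gives $\delta(g)\equiv0$ modulo $t^{p+1}$, and this is enough for the contradiction. So the equation $d\alpha+\alpha^2=0$ for the class $\Omega$ has no solution modulo $t^{p+2}$. For $p=2$ the failure occurs by the third order, in agreement with the obstruction of \cite{Sal}, which is defined on words of length three in the $B_{ij}$.
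\end{Rem}

Our proof rests on the fundamental group, and gives no information on the simply connected spaces $F_k(\R^n)$ with $n\geq3$. They are formal over every commutative ring when $n\geq k$ \cite{Sal}. Is there an analogue of the functional equation above when $3\leq n<k$?

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969), 138--140.

\bibitem{CH} J. Cirici and G. Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. 15 (2022); arXiv:1806.03006.

\bibitem{DPS} A. Dimca, S. Papadima and A. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009), 405--457.

\bibitem{DH} G. C. Drummond-Cole and G. Horel, \emph{Homotopy transfer and formality}, arXiv:1906.03475.

\bibitem{Dw} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

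\bibitem{Fa} M. Falk, \emph{Arrangements and cohomology}, Ann. Comb. 1 (1997), 135--157.

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem{Hin} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{Koh} T. Kohno, \emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures}, Invent. Math. 82 (1985), 57--75.

\bibitem{Kon} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999), 35--72.

\bibitem{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014), no. 1079.

\bibitem{Mat} D. Matei, \emph{Massey products of complex hypersurface complements}, Adv. Stud. Pure Math. 43 (2006), 205--219.

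\bibitem{PQ} A. P\'al and G. Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem{Pos} L. Positselski, \emph{Koszulity of cohomology $=$ $K(\pi,1)$-ness $+$ quasi-formality}, J. Algebra 483 (2017), 188--229.

\bibitem{Sal} P. Salvatore, \emph{Non-formality of planar configuration spaces in characteristic two}, arXiv:1701.06816.

\end{thebibliography}

\end{document}
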